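\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Sym}{Sym}

\title{Exact Slope Bounds for Families with a Trigonal Fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest slope $\delta/\lambda$ of a fibered surface of genus $g\geq4$ having a smooth trigonal fiber with given Maroni invariant. No condition is imposed on the other fibers, and each bound is attained by a family of stable trigonal curves. In particular, Stankova-Frenkel's bound $36(g+1)/(5g+1)$ is not exact for $g\equiv2\pmod 3$, where the exact bound is $36(g^2+7g+2)/(5g^2+31g-10)$. We identify the trigonal curves that occur in extremal families. We also compute the largest slope of a family through a given trigonal curve, unless that curve has very high contact with the directrix of its scroll. This covers the general curve of every Maroni stratum, and every trigonal curve of genus $4\le g\le 51$.
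\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over $\mathbb C$ with curves of genus $g\geq4$. A \emph{fibration} $f:X\to B$ is a morphism with connected fibers from a smooth projective surface onto a smooth projective curve. It is always assumed relatively minimal and not locally trivial. Its basic invariants are
\[
\lambda=\deg f_*\omega_f,\qquad \kappa=\omega_f^2,\qquad \delta=12\lambda-\kappa,
\]
and its \emph{slope} is $\delta/\lambda$. A non-isotrivial family of stable curves with smooth general member is identified with the minimal resolution of its total space. For such a family, $\lambda$ and $\delta$ are the degrees of the Hodge and boundary classes of $\overline{\mathfrak M}_g$.

Cornalba--Harris \cite{CH} and Xiao \cite{X} showed that the slope is at most $8+4/g$. For stable families with smooth trigonal general member, Stankova-Frenkel \cite[Theorem I]{SF} proved
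\begin{equation}\label{SF}
\frac\delta\lambda\leq\frac{36(g+1)}{5g+1}.
\end{equation}
She attained equality for $g\equiv0,1\pmod3$, using curves with the highest possible Maroni invariant, and found no example for $g\equiv2\pmod3$ \cite[Remark 7.1]{SF}. Her paper also asks for a stratification of the moduli space by successively smaller slopes. Inside the trigonal locus, this leads to the following

\medskip
\noindent{\bf Question.} {\it What is the exact upper bound for the slope in each genus, and on each Maroni stratum? Which curves lie in the families attaining it?}
\medskip

We answer this for all fibrations, assuming only that one fiber is trigonal.

\medskip
\noindent{\bf Theorem I.} {\it If a fibration of genus $g\geq4$ has at least one smooth trigonal fiber, then
\[
\frac\delta\lambda\leq
\begin{cases}
\dfrac{36(g+1)}{5g+1}&\text{if }g\equiv0,1\pmod3,\\[3mm]
\dfrac{36(g^2+7g+2)}{5g^2+31g-10}&\text{if }g\equiv2\pmod3.
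\end{cases}
\]
In every genus, equality holds for some family of stable curves with smooth trigonal general member.}
\medskip

The second expression is smaller than the first by $144(g-3)/\big((5g+1)(5g^2+31g-10)\big)$. So for $g\equiv 2\pmod 3$ the value in \eqref{SF} is neither attained nor approached. In genus $5$, for instance, the exact bound is $124/15$.

Theorem I follows from an exact bound on every Maroni stratum. A trigonal curve $C$ lies on a rational ruled surface $\mathbf F_n$, where $n$ is its \emph{Maroni invariant}. The possible values are the $n\geq0$ for which
\[
k=\frac{g+2-3n}{2}
\]
is a non-negative integer. For $n>0$, the negative section of $\mathbf F_n$, called the \emph{directrix}, cuts on $C$ a divisor $Z$ of degree $k$. All our bounds are values of the increasing function
\[
s_g(\tau)=\frac{7g+6+9\tau}{g+\tau}=9-\frac{2(g-3)}{g+\tau}.
\]
It equals $7+6/g$ at $\tau=0$, and $36(g+1)/(5g+1)$ at $\tau=(g+2)/9$.

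\medskip
\noindent{\bf Theorem II.} {\it If a fibration has a smooth trigonal fiber $C$ with Maroni invariant $n$, then
\[
\frac\delta\lambda\leq s_g(\tau_{g,n}),\qquad
\tau_{g,n}=
\begin{cases}
\dfrac{n(g+2-2n)}{2g+4-3n}&\text{if }k\neq1,\\[3mm]
\dfrac{g+2}9&\text{if }k=1.
\end{cases}
\]
The curve $C$ is a fiber of some fibration attaining this bound if and only if one of the following holds:
\begin{itemize}
\item[(a)] $n=0$ or $k=0$;
\item[(b)] $k=1$ and $Z$ is a point of total ramification of the $g^1_3$;
\item[(c)] $n\geq1$, $k\geq2$ and $Z$ is supported at a single point.
\end{itemize}
Such curves exist for every possible pair $(g,n)$. The fibration can be taken to be a stable family whose smooth members are all trigonal with Maroni invariant $n$.}
\medskip

For $n=o(g)$ this bound tends to $7$, while \eqref{SF} tends to $36/5$.

The strata can be divided further according to the shape of $Z$. For $n>0$, let $j$ be the largest multiplicity of a point of $Z$. Put $j=0$ if $n=0$ or $k=0$. If $2j>k$, the point $p$ of multiplicity $j$ is unique, and we let $r\in\{1,2,3\}$ be the local degree of the triple cover at $p$. We will see that $r=1$ unless $k=1$. Define
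\begin{equation}\label{nu}
\nu(C)=
\begin{cases}
0&\text{if }2j\leq k,\\[1mm]
\dfrac{r(2j-k)}{rn+2j}&\text{if }2j>k,
\end{cases}
\qquad\qquad
\tau(C)=\frac n{3-2\nu(C)}.
\end{equation}

\medskip
\noindent{\bf Theorem III.} {\it Every smooth trigonal curve $C$ is a member of a stable trigonal family over $\PP^1$ of slope $s_g(\tau(C))$. If
\begin{equation}\label{small}
4n(j-1)\leq9(g-2)\qquad\text{or}\qquad j=k,
\end{equation}
then no fibration having $C$ as a fiber has larger slope.}
\medskip

For $n>0$ we have $4n(j-1)\leq2n(g-3n)\leq g^2/6$. Hence \eqref{small} holds for all trigonal curves with $g\leq51$, and for all those with $n\leq4$. It also holds whenever $Z$ is reduced. In particular, for $k\neq1$ the largest slope of a family through a general curve with Maroni invariant $n$ is exactly
\begin{equation}\label{sweep}
s_g(n/3)=7+\frac{2n+18}{3g+n}.
\end{equation}
In Section \ref{further} we show that hypothesis \eqref{small} cannot simply be omitted.

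\section{Preliminaries}

\subsection{The invariants $\lambda$, $\kappa$ and $\delta$}
Every fibration has $\lambda>0$ \cite[III.18]{BHPV}. Relative minimality gives $R^1f_*\omega_f^m=0$ for $m\geq2$, so by Riemann--Roch
\begin{equation}\label{RR}
\deg f_*\omega_f^m=\binom m2\kappa+\lambda\qquad(m\geq1).
\end{equation}
Since $\kappa-3\lambda=9\lambda-\delta$, the bound $\delta/\lambda\leq s_g(\tau)$ is equivalent to
\begin{equation}\label{goal}
\lambda\leq\frac{g+\tau}{2(g-3)}\,(\kappa-3\lambda).
\end{equation}

\subsection{The scroll of a trigonal curve}\label{scroll}
Projective bundles parametrize one-dimensional quotients, and $\xi$ denotes the class of $\OO(1)$. We use the classical description of triple covers \cite{Mi,CE}. Let $\phi:C\to\PP^1$ have degree $3$, with $C$ smooth of genus $g\geq4$. Then $C$ is not hyperelliptic, and the kernel of the trace $\phi_*\omega_C\to\omega_{\PP^1}$ is
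\[
G=\OO(e_1)\oplus\OO(e_2),\qquad e_1+e_2=e:=g-2,\qquad e_1-e_2=n.
\]
The curve embeds in $\Sigma=\PP G\cong\mathbf F_n$, with $\xi|_C=\omega_C$ and $V:=H^0(\omega_C)=H^0(G)$. Its equation is a section
\begin{equation}\label{cubic}
\Phi=a_0x^3+a_1x^2y+a_2xy^2+a_3y^3,\qquad \deg a_q=k+qn,
\end{equation}
of $\Sym^3G\otimes\OO(4-g)$. Here $y$ and $x$ are the fiber coordinates belonging to $\OO(e_1)$ and $\OO(e_2)$, respectively, and the $a_q$ are binary forms. As $C$ is irreducible, $a_0\neq0$. Thus $k\geq0$ and $e_2\geq(g-4)/3\geq0$. The restriction $H^0(\Sym^2G)\to H^0(\omega_C^2)$ is injective, because $C$ meets the rulings three times. It is therefore an isomorphism, both sides having dimension $3g-3$.

Let $n>0$. The directrix is $y=0$, so the multiplicities of $Z$ are those of the roots of $a_0$. At the point of $Z$ over a root $P$, the local degree of $\phi$ is the least $q$ with $a_q(P)\neq0$. Smoothness of $C$ along the directrix means that
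\begin{equation}\label{smooth}
\text{every common root of $a_0$ and $a_1$ is a simple root of $a_0$.}
\end{equation}
Hence $r>1$ in \eqref{nu} forces $j=k=1$. If $r=1$, then $\nu(C)\leq k/(2k+n)$, with equality only for $j=k$. If $k=1$, then $n=g/3\geq2$ and $\nu(C)=r/(rn+2)$. In all cases $0\leq\nu(C)\leq1/2$.

\subsection{What is known}
For trigonal fibrations of genus $g\ge 6$ with arbitrary singular fibers, Konno \cite{K2} proved $\delta/\lambda\leq(22g+26)/(3g+1)$. See \cite{K1} for $g\leq5$, including the exact bounds in genus $4$, and \cite{CT} for an approach through triple covers of surfaces.

The case $n=0$ of Theorem II is known. The bound $7+6/g$ was conjectured in \cite{SF} and proved by Barja--Stoppino \cite{BS1}. It also follows from the work of Fedorchuk--Jensen \cite{FJ}. Both proofs use the semistability of the balanced scroll, and both papers observe that the scroll is unstable for $n>0$.

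Deopurkar--Patel \cite{DP} proved \eqref{sweep} for stable trigonal families when $n=0$ or $1$. For $n=1$ they exclude the divisor of curves tangent to the directrix, so the relevance of $Z$ goes back to them. I know of no earlier exact bound for families inside that divisor, or for the strata with $2\leq n<g/3$.

\subsection{The idea of the proof}
The Harder--Narasimhan filtration of $f_*\omega_f$ puts weights on a basis of $V$. This gives two lower bounds for $\kappa$, one from quadrics and one from forms of large degree. The step is a standard combination of the methods of \cite{CH} and \cite{X}; see the survey \cite{BS2}. The first bound sees only the scroll, while the second sees the equation $\Phi$.

We express both bounds as intersection numbers on a blow-up of $\PP^1\times\PP^1$, and take the linear combination in which the instability of the scroll cancels. What remains is controlled by the Hodge index theorem and by three covariants of $\Phi$: its second polar, its Hessian and its discriminant. The singular fibers of $f$ never have to be examined.

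\subsection{The organization of the paper}
Section \ref{reduction} reduces the problem to one fiber. Section \ref{construction} contains the basic construction, and Section \ref{index} the main estimate. The upper bounds are proved in Section \ref{upper}. In Section \ref{examples} we construct the extremal families and finish the proofs of Theorems I--III.

\section{Reduction to a Single Fiber}\label{reduction}

Let $v_1,\dots,v_g$ be a basis of $V$ with integer weights $\mu_1,\dots,\mu_g$. By Max Noether's theorem, the monomials of degree $m$ in the $v_i$ span $R_m=H^0(\omega_C^m)$. Let $R_m^{\geq\alpha}$ be the span of those of weight at least $\alpha$, and set
\[
w_m=\sum_{\alpha\in\mathbb Z}\alpha\dim\big(R_m^{\geq\alpha}/R_m^{\geq\alpha+1}\big),
\qquad w_\infty=\lim_{m\to\infty}\frac{2w_m}{m^2}.
\]
The limit exists by Lemma \ref{chow} below.

\begin{lem}\label{HN}
Let $C$ be a smooth trigonal fiber of a fibration $f$. There are a weighted basis of $V$ and an integer $N>0$ such that
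\[
w_1=N\lambda,\qquad w_2\leq N(\kappa+\lambda),\qquad w_\infty\leq N\kappa.
\]
\end{lem}

\begin{proof}
Put $\EE_m=f_*\omega_f^m$. Its fiber at the point $b=f(C)$ is $R_m$. Let $\EE_m^{\geq\alpha}$ be the subbundle in its Harder--Narasimhan filtration formed by the slopes $\geq\alpha$. In characteristic $0$, tensor products of semistable bundles are semistable. So multiplication maps
\[
\EE_1^{\geq\alpha_1}\otimes\dots\otimes\EE_1^{\geq\alpha_m}\quad\text{into}\quad\EE_m^{\geq\alpha_1+\dots+\alpha_m}.
\]
Choose a basis of $V$ adapted to the filtration $\EE_1^{\geq\alpha}|_b$. Give each basis vector $N$ times the corresponding slope as its weight, where $N$ is a common denominator of the slopes. Then $w_1=N\lambda$, and $R_m^{\geq\alpha}\subset\EE_m^{\geq\alpha/N}|_b$ for all $\alpha$. Comparing the total weights of these two filtrations of $R_m$ gives $w_m\leq N\deg\EE_m$. Now apply \eqref{RR}.
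\end{proof}

Until the end of Section \ref{upper} we fix $f$, $C$ and this weighted basis, and we write $S=N(\kappa-3\lambda)$. Thus
\begin{equation}\label{two}
S\geq w_2-4w_1,\qquad S\geq w_\infty-3w_1.
\end{equation}

\section{Embedding in a Projective Bundle}\label{construction}

\subsection{The basic construction}
Let $B'$ be a projective line with coordinate $z$. Set
\[
\VV=\bigoplus_i\OO_{B'}(\mu_i[0])\,v_i\ \subset\ V\otimes\mathbb C(z),
\]
and let $\VV_m$ be the image of $\Sym^m\VV$ in $R_m\otimes\mathbb C(z)$. A basis adapted to the filtration of $R_m$ splits $\VV_m$ into line bundles and shows that $\deg\VV_m=w_m$.

Over $z\neq0$ the bundle $\VV$ is trivial with fiber $V$. The surjections $V\otimes\OO\to G\to\OO(e_2)$ therefore define a rational map from $\PP^1\times B'$ to a flag bundle of $\VV$. Resolve it by blowing up points over $z=0$. We obtain a smooth birationally ruled surface $h:Y\to B'$ and surjections of vector bundles
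\[
h^*\VV\longrightarrow\GG\longrightarrow G_2,
\]
where $\GG$ and $G_2$ extend the pull-backs of $G$ and $\OO(e_2)$. Let $G_1=\ker(\GG\to G_2)$.

We write line bundles additively, let $F$ be the class of a fiber of $h$, and call $\deg D=D\cdot F$ the degree of a divisor $D$ on $Y$. Put
\[
H=G_1+G_2,\qquad T=G_1-G_2,\qquad K=K_{Y/B'}.
\]
These have degrees $e$, $n$ and $-2$. Since $\GG$ is a quotient of $h^*\VV$,
\begin{equation}\label{nef}
H\cdot D\geq0\quad\text{for every effective divisor $D$ contained in fibers of $h$.}
\end{equation}
For the same reason, and because $R^1h_*\OO_Y=0$, we have $R^1h_*\Sym^m\GG=0$ for all $m$.

Let $\mathcal C$ be the closure of $C\times(B'\setminus0)$ in the threefold $\pi:\PP\GG\to Y$. Its class is $3\xi+\pi^*M$ for a line bundle $M$ on $Y$. Its equation is a section of $\Sym^3\GG\otimes M$ which agrees with \eqref{cubic} over $z\neq0$, and we again denote it by $\Phi$. In a local frame $x,y$ of $\GG$ with $y$ generating $G_1$, we again write $\Phi=\sum a_qx^{3-q}y^q$. The coefficient $a_0$ is a non-zero global section of $3G_2+M$. Let
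\[
A\sim3G_2+M
\]
be its zero divisor. It is effective of degree $k$.

\subsection{Calculation of the weights}
The first lemma is an instance of the description of Chow weights by intersection numbers, which goes back to Mumford \cite{Mu}.

\begin{lem}\label{chow}
$w_\infty=3G_1^2+H\cdot A$.
\end{lem}

\begin{proof}
The map $\PP\GG\to\PP\VV$ sends $\mathcal C$ birationally onto $\mathcal C'=\operatorname{Proj}\bigoplus_m\VV_m$. For large $m$ we have $\chi(\mathcal C',\OO(m))=\chi(\VV_m)=w_m+O(m)$. Hence $w_\infty=\xi^2\cdot\mathcal C$. Now $\xi^3=H^2-G_1G_2$ and $\xi^2\cdot\pi^*M=H\cdot M$, so
\[
w_\infty=3(G_1^2+G_1G_2+G_2^2)+(G_1+G_2)(A-3G_2)=3G_1^2+H\cdot A.\qedhere
\]
\end{proof}

Put $\overline w_m=\deg h_*\Sym^m\GG$. The map $\VV\to h_*\GG$ is an isomorphism over $z\neq0$. It is therefore injective, with cokernel of length $\ell=\overline w_1-w_1\geq0$.

\begin{lem}\label{koszul}
$w_2\geq\overline w_2-3\ell$.
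\end{lem}

\begin{proof}
As $H^0(\Sym^2G)=R_2$, the sheaf $\VV_2$ is a subsheaf of $h_*\Sym^2\GG$, and the two agree over $z\neq0$. Let $W$ be the base change of $\PP\GG$ to the local ring of $B'$ at $0$. Its closed fiber has dimension $2$, and $\VV$ generates $\OO_W(\xi)$. So three general local sections $u_1,u_2,u_3$ of $\VV$ have no common zero on the closed fiber, hence none on $W$. Their Koszul complex
\[
0\to\OO_W(-\xi)\to\OO_W^{3}\to\OO_W(\xi)^{3}\to\OO_W(2\xi)\to0
\]
is exact. Since $H^1(\OO_W)=0$ and $H^2(\OO_W(-\xi))=0$, the map $H^0(\OO_W(\xi))^3\to H^0(\OO_W(2\xi))$ is onto. As $u_i\VV\subset\VV_2$, it induces a surjection
\[
(h_*\GG/\VV)^3\longrightarrow h_*\Sym^2\GG/\VV_2.
\]
The target therefore has length at most $3\ell$.
\end{proof}

\begin{prop}\label{three}
We have
\begin{align*}
w_1&\leq\tfrac14(H^2+T^2)-\tfrac12H\cdot K,\\
S&\geq\tfrac12H\cdot(H+K),\\
S&\geq H\cdot\big(A+\tfrac32T+\tfrac32K\big).
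\end{align*}
\end{prop}

\begin{proof}
For a line bundle $D$ on $Y$, Riemann--Roch gives $\deg Rh_*D=\frac12D(D-K)$. The bundle $\GG$ has graded pieces $\frac12(H\pm T)$, and $\Sym^2\GG$ has graded pieces $H+T$, $H$, $H-T$. Hence
\[
\overline w_1=\tfrac14(H^2+T^2)-\tfrac12HK,\qquad
\overline w_2=\tfrac32H^2+T^2-\tfrac32HK.
\]
The first inequality is $w_1\leq\overline w_1$. By Lemma \ref{koszul},
\[
w_2-4w_1\geq\overline w_2-4\overline w_1+\ell\geq\tfrac12H(H+K).
\]
By Lemma \ref{chow},
\[
w_\infty-3w_1\geq\tfrac34(H+T)^2+HA-3\overline w_1=H\big(A+\tfrac32T+\tfrac32K\big).
\]
We conclude by \eqref{two}.
\end{proof}

The second inequality is the counterpart, for a single fiber, of Konno's inequality $\kappa\geq2\lambda+\xi^3$ on the relative quadric hull of a trigonal fibration \cite{K2}.

\section{The Index Theorem and the Main Estimate}\label{index}

\subsection{Heights of divisors}
Put $u=H^2/(2e)$. For a $\mathbb Q$-divisor $D$ on $Y$ define
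\[
\Ht D=H\cdot D-u\deg D,\qquad D^\circ=D-\frac{\deg D}{e}H.
\]
Both are linear in the class of $D$. Expanding the product $D_1^\circ\cdot D_2^\circ$ gives
\begin{equation}\label{product}
D_1\cdot D_2=D_1^\circ\cdot D_2^\circ+\frac{\deg D_1\Ht D_2+\deg D_2\Ht D_1}{e}.
\end{equation}
Since $D^\circ\cdot F=0$, the Hodge index theorem gives $(D^\circ)^2\leq0$. Our two error terms are
\[
Q=-(T^\circ)^2\geq0,\qquad\Lambda=\Ht K.
\]
For $P\in\PP^1$, let $\widetilde P\subset Y$ be the strict transform of $P\times B'$.

\begin{lem}\label{balanced}
We have $\Lambda\geq0$. Moreover, let $D$ be an effective $\mathbb Q$-divisor with horizontal part $\sum_Pd_P\widetilde P$. If $\gamma\ge 0$ satisfies $d_P\leq\gamma\leq\frac12\deg D$ for all $P$, then
\[
\Ht D\geq-\gamma\Lambda.
\]
\end{lem}

\begin{proof}
Let $B_0$ be the pull-back to $Y$ of the class of $P\times B'$, and let $E_i$ be the total transforms of the exceptional curves. Write
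\[
H=eB_0+dF-\sum m_iE_i,\qquad K=-2B_0+\sum E_i.
\]
The classes $E_i$ and $F-E_i$ are effective and vertical, so $0\leq m_i\leq e$ by \eqref{nef}. We find $u=d-\sum m_i^2/(2e)$, and
\[
\Lambda=HK+2u=\sum m_i\Big(1-\frac{m_i}e\Big)\geq0.
\]
The curves $P\times B'$ are smooth and pairwise disjoint. Hence $\widetilde P=B_0-\sum_{i\in I_P}E_i$ with pairwise disjoint sets $I_P$, and
\[
\Ht\widetilde P=\sum_i\frac{m_i^2}{2e}-\sum_{i\in I_P}m_i.
\]
The vertical part of $D$ has non-negative height by \eqref{nef}. Therefore
\[
\Ht D\geq\deg D\sum\frac{m_i^2}{2e}-\gamma\sum m_i\geq-\gamma\Lambda.\qedhere
\]
\end{proof}

\subsection{The main estimate}
We have $H^2=2eu$ and $HK=\Lambda-2u$, while \eqref{product} gives $T^2=\frac{2n}e\Ht T-Q$. The degree of $A+\frac32T+\frac32K$ is $(g-4)/2$. So Proposition \ref{three} reads
\begin{align}
w_1&\leq\frac g2u+\frac n{2e}\Ht T-\frac\Lambda2-\frac Q4,\label{E1}\\
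S&\geq(g-3)u+\frac\Lambda2,\label{E2}\\
S&\geq\frac{g-4}2u+\Ht A+\frac32\Ht T+\frac32\Lambda.\label{E3}
\end{align}

\begin{prop}\label{main}
If $n=0$, then $\delta/\lambda\leq s_g(0)$. If $n\geq1$, let $0\leq\nu\leq\frac12$ be rational, put $\tau=n/(3-2\nu)$, and suppose that
\begin{equation}\label{hyp}
\Ht(A+\nu T)\geq-\gamma\Lambda-\frac e{2n}Q
\end{equation}
for some $\gamma$ with $4\tau(\gamma-1)\leq3e$. Then $\delta/\lambda\leq s_g(\tau)$.
\end{prop}

\begin{proof}
For $n=0$, \eqref{E1} and \eqref{E2} give $w_1\leq\frac g2u\leq\frac g{2(g-3)}S$, which is \eqref{goal}.

Let $n\geq1$. Since $\frac32-\nu=\frac n{2\tau}$, we can substitute \eqref{hyp} in \eqref{E3} and multiply by $\tau/e$ to get
\[
\frac n{2e}\Ht T\leq\frac\tau eS-\frac{\tau(g-4)}{2e}u-\frac\tau e\Big(\frac32-\gamma\Big)\Lambda+\frac\tau{2n}Q.
\]
As $\tau\leq n/2$, the last term is at most $Q/4$. So \eqref{E1} yields
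\[
w_1\leq\frac\tau eS+\beta(g-3)u-\Big(\frac12+\frac\tau e\Big(\frac32-\gamma\Big)\Big)\Lambda,
\qquad\beta=\frac{g+\tau}{2(g-3)}-\frac\tau e.
\]
Here $\beta>0$, because $\tau\leq n/2\leq e/2$. We may therefore eliminate $u$ by \eqref{E2}:
\[
w_1\leq\frac{g+\tau}{2(g-3)}S-\Big(\frac12+\frac{g+\tau}{4(g-3)}-\frac{\tau(\gamma-1)}e\Big)\Lambda.
\]
The bracket exceeds $\frac34-\tau(\gamma-1)/e\geq0$. Dropping the last term and dividing by $N$ gives \eqref{goal}.
\end{proof}

\section{Covariants and the Upper Bounds}\label{upper}

Throughout this section $n\geq1$. We prove \eqref{hyp} in two ways. Since $\Phi$ is constant over $z\neq0$, the horizontal part of each divisor below is a sum of curves $\widetilde P$. Its multiplicities are read off from the equation \eqref{cubic} of $C$.

\subsection{The Hessian and the discriminant}

\begin{lem}\label{hessian}
For $\nu=\nu(C)$ and $\gamma=1+(1-\nu)(j-1)$, we have $\Ht(A+\nu T)\geq-\gamma\Lambda$.
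\end{lem}

\begin{proof}
If $2j\leq k$, then $\nu=0$ and $\gamma=j$, and Lemma \ref{balanced} applies to $A$.

Let $2j>k$ and $P=\phi(p)$. We will find an effective $\mathbb Q$-divisor $D$ of class $A+\nu T$ with
\[
d_P=\tfrac12\deg D=\tfrac12(k+\nu n)\leq\gamma.
\]
All other horizontal multiplicities of $D$ are then at most $d_P$, so Lemma \ref{balanced} gives $\Ht D\geq-d_P\Lambda\geq-\gamma\Lambda$.

The expression $a_1^2-3a_0a_2$ and the discriminant of $\Phi$ are unchanged when a multiple of $y$ is added to $x$. Under rescaling of the frames they transform like $a_1^2$ and $a_1^2a_2^2$. So they are global sections of $2A+2T$ and $4A+6T$, respectively.

Suppose $r=1$. Then $a_0(P)=0\neq a_1(P)$, so the zero divisor $D_1$ of $a_1^2-3a_0a_2$ does not contain $\widetilde P$. Take
\[
D=(1-\nu)A+\tfrac\nu2D_1.
\]
Then $d_P=(1-\nu)j\leq\gamma$. This equals $\frac12(k+\nu n)$ because $\nu=(2j-k)/(n+2j)$.

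Suppose $r=2$ or $3$, so that $j=k=\gamma=1$. The zero divisor $D_2$ of the discriminant contains $\widetilde P$ with multiplicity $r-1$. Take
\[
D=\big(1-\tfrac23\nu\big)A+\tfrac\nu6D_2.
\]
Then $d_P=1-(5-r)\nu/6\leq1$. For $r=2$ we have $\nu=1/(n+1)$, and for $r=3$ we have $\nu=3/(3n+2)$. In both cases $d_P=\frac12(1+\nu n)$.
\end{proof}

\subsection{The second polar}
When $j$ is large, the constant in Lemma \ref{hessian} is too big for Proposition \ref{main}. The next estimate is uniform in $j$. Put
\[
\nu^*=\frac k{2k+n},\qquad\text{so that}\qquad\frac n{3-2\nu^*}=\frac{n(g+2-2n)}{2g+4-3n}.
\]

\begin{lem}\label{polar}
Let $k\geq2$. Then \eqref{hyp} holds with $\gamma=1$ for some rational $\nu\in[0,\nu^*]$. If $j<k$, one can take $\nu<\nu^*$.
\end{lem}

\begin{proof}
The surjection $\GG\to G_2$ extends to a derivation $\partial:\Sym^m\GG\to\Sym^{m-1}\GG\otimes G_2$, given locally by $\partial/\partial x$. Thus
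\[
\tfrac12\partial^2\Phi=3a_0x+a_1y
\]
is a global section of $\GG(2G_2+M)$. This bundle is an extension of $\OO(A)$ by $\OO(A+T)$. Let $\Gamma$ be the divisorial part of the zero scheme of the section. Then $A'=A-\Gamma$ is effective; call its degree $k'$. After dividing by an equation of $\Gamma$, the section has only isolated zeros. Hence
\[
A'\cdot(A'+T)=c_2\big(\GG(2G_2+M-\Gamma)\big)\geq0.
\]
On the other hand, the index theorem gives
\[
A'^\circ\cdot(A'^\circ+T^\circ)=\big(A'^\circ+\tfrac12T^\circ\big)^2+\tfrac14Q\leq\tfrac14Q.
\]
By \eqref{product}, it follows that $(2k'+n)\Ht A'+k'\Ht T\geq-eQ/4$. With $\nu'=k'/(2k'+n)$, this implies
\begin{equation}\label{res}
\Ht(A'+\nu'T)\geq-\frac e{2n}Q.
\end{equation}
By \eqref{smooth}, the horizontal part of $\Gamma$ is reduced and has no component in common with $A'$. There are three cases.

\emph{Case $\deg\Gamma\geq2$.} Lemma \ref{balanced} gives $\Ht\Gamma\geq-\Lambda$. Adding \eqref{res} proves the claim with $\nu=\nu'<\nu^*$.

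\emph{Case $\deg\Gamma=1$.} Here $k'=k-1\geq1$. The divisor $\Gamma+A'/k'$ has degree $2$ and horizontal multiplicities at most $1$, so its height is at least $-\Lambda$. Adding $1-1/k'$ times \eqref{res} proves the claim with $\nu=(1-1/k')\nu'<\nu^*$.

\emph{Case $\deg\Gamma=0$.} Here $k'=k$, and $\Ht\Gamma\geq0$ by \eqref{nef}. So \eqref{res} gives
\[
\Ht(A+\nu^*T)\geq-\frac e{2n}Q,
\]
which proves the claim with $\nu=\nu^*$. If $j<k$, then $\nu(C)<\nu^*$, and Lemma \ref{hessian} gives $\Ht(A+\nu(C)T)\geq-j\Lambda$. Combining these two inequalities with coefficients $1-1/j$ and $1/j$ proves the claim with some $\nu<\nu^*$.
\end{proof}

\subsection{The upper bounds}

\begin{prop}\label{bounds}
Let $C$ be a smooth trigonal fiber of a fibration, with Maroni invariant $n\geq0$.
\begin{itemize}
\item[(i)] If \eqref{small} holds, then $\delta/\lambda\leq s_g(\tau(C))$.
\item[(ii)] In all cases $\delta/\lambda\leq s_g(\tau_{g,n})$. The inequality is strict unless $C$ satisfies {\rm(a)}, {\rm(b)} or {\rm(c)} of Theorem II.
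\end{itemize}
\end{prop}

\begin{proof}
The case $n=0$ is in Proposition \ref{main}, so let $n\geq1$.

Suppose first that $4n(j-1)\leq9e$. Take $\nu$ and $\gamma$ from Lemma \ref{hessian}, so that $\tau=\tau(C)$. If $j=0$, then $\gamma=0$. Otherwise
\[
4\tau(\gamma-1)=4n(j-1)\frac{1-\nu}{3-2\nu}\leq\frac43n(j-1)\leq3e.
\]
In either case Proposition \ref{main} gives $\delta/\lambda\leq s_g(\tau(C))$.

This applies in particular when $k\leq1$. For $k=0$ we have $\tau(C)=n/3=\tau_{g,n}$. For $k=1$, the number $\nu(C)=r/(rn+2)$ increases strictly with $r$, and $r=3$ gives $\tau(C)=(3n+2)/9=\tau_{g,n}$. This proves (ii) for $k\leq1$.

For $k\geq2$, (ii) follows from Lemma \ref{polar} and Proposition \ref{main}. Finally, if $j=k\geq2$, then $\nu(C)=\nu^*$, so (ii) gives the remaining case of (i).
\end{proof}

\section{When Are the Bounds Achieved?}\label{examples}

Our families are triple covers defined by split bundles, as are the examples in \cite[Section 7.6]{SF} and \cite[Section 4]{DP}. The use of weights is in the spirit of the slope computations for curves with $\mathbb G_m$-action in \cite{AFS}.

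\subsection{Invariants of a split triple cover}\label{split}
We now let $h:Y\to\PP^1$ be any smooth birationally ruled surface, with relative canonical class $K$. Let $A$ and $T$ be divisor classes of degrees $k$ and $n$. Set
\[
G_1=A+2T+K,\quad G_2=A+T+K,\quad\GG=G_1\oplus G_2,\quad H=G_1+G_2.
\]
Sections $a_q\in H^0(Y,A+qT)$ define a divisor $X=\{\sum a_qx^{3-q}y^q=0\}$ of class $3\xi-\pi^*(H+K)$ in $\PP\GG$. By adjunction, $\omega_{X/\PP^1}=\xi|_X$. Pushing forward to $Y$ gives an exact sequence $0\to\GG\to\pi_*\omega_{X/\PP^1}\to\OO(K)\to0$, so the Hodge bundle of $X\to\PP^1$ is $h_*\GG$. If $R^1h_*\GG=0$, then Riemann--Roch and $\kappa=\xi^2\cdot X$ give
\begin{equation}\label{inv}
\lambda=\tfrac14(H^2+T^2)-\tfrac12H\cdot K,\qquad\kappa-3\lambda=\tfrac12H\cdot(H+K).
\end{equation}

\subsection{A family through a given curve}

\begin{prop}\label{family}
Every smooth trigonal curve $C$ is a member of a family of stable curves over $\PP^1$ of slope $s_g(\tau(C))$, whose smooth members are all trigonal with the same Maroni invariant.
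\end{prop}

\begin{proof}
Choose homogeneous coordinates $t,t'$ on $\PP^1$, and write the equation of $C$ as
\[
\Phi=\sum c_{iq}\,t^i\,t'^{\,k+qn-i}\,x^{3-q}y^q.
\]
We distinguish two cases.
\begin{itemize}
\item[(1)] If $2j\leq k$, put $(\epsilon,m)=(0,1)$.
\item[(2)] If $2j>k$, put $(\epsilon,m)=(r,j)$, and arrange that $t=0$ at $\phi(p)$.
\end{itemize}
Give $c_{iq}$ the weight $\omega_{iq}=\epsilon(i-j)+qm$. In case (1), the coefficients of $a_0$ have weight $0$, and all others have positive weight. In case (2), the coefficients of negative weight are $c_{i0}$ for $i<j$ and $c_{0q}$ for $q<r$, and these vanish. Those of weight $0$ are $c_{j0}$ and $c_{0r}$, and these do not vanish.

Let $U$ be the affine space of equations obtained from $\Phi$ by varying the coefficients of positive weight.

\smallskip
\emph{Step 1. The curves with a singularity other than an ordinary node have codimension at least $2$ in $U$.} We consider the possible positions of such a singularity on $\Sigma$.

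First take a point with $y\neq0$, and in case (2) also $t\neq0$. All coefficients with $q\geq1$ are free in case (1), and all those with $q,i\geq1$ are free in case (2). So for $q\geq1$, up to a factor $t$ in case (2), we may add to $a_q$ an arbitrary form of some degree $\geq q-1$. These variations realize every $2$-jet at the point. A non-nodal singularity there imposes $4$ conditions, and the point moves in dimension $2$.

Next take a point with $y=0$, and in case (2) also $t\neq0$. It is singular only if it lies over a multiple root of $a_0$ at which $a_1$ vanishes. In case (1), $a_0$ is fixed, so there are finitely many such points. A non-nodal singularity at one of them imposes the two independent conditions $a_1=0$ and $(a_1')^2=2a_0''a_2$. In case (2), it is one condition for $a_0/t^j$ to have a multiple root, and a second condition for $a_1$ to vanish there.

Finally take $t=0$ in case (2). On this ruling the equation is $y^r(c_{0r}x^{3-r}+\cdots)$. The point $y=0$ is smooth, because $j=1$ or $r=1$. Any other singular point requires $r=1$ and a double root of $c_{01}x^2+c_{02}xy+c_{03}y^2$, which is a condition on $c_{03}$. It also requires the $t$-derivative of the equation to vanish at that root, which is a condition on $c_{13}$.

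\smallskip
\emph{Step 2. The family.} Let $Y=\mathbf F_\epsilon$, with disjoint sections $\sigma=\{t=0\}$ and $\{t'=0\}\sim\sigma+\epsilon F$, where $\sigma^2=-\epsilon$. In Section \ref{split} take
\[
A=k\sigma+\epsilon(k-j)F,\qquad T=n\sigma+(\epsilon n+m)F.
\]
A section of $A+qT$ is then a sum $\sum_ic_{iq}(z)\,t^i\,t'^{\,k+qn-i}$ with $c_{iq}(z)\in H^0(\PP^1,\OO(\omega_{iq}))$. Choose these sections generally, subject to $c_{iq}(0)=c_{iq}$. The fiber of $X$ over $z=0$ is $C$.

For each $z\neq0$, including $\infty$, evaluation at $z$ is a surjective affine map from the space of choices to $U$. By Step 1, all fibers of $X$ are therefore nodal curves. They are connected because $C$ is. Their dualizing sheaf is the restriction of $\xi$, which is ample on $\Sigma$ if $e_2>0$. If $e_2=0$, then $g=4$ and $k=0$. The fibers then miss the directrix, and $\xi$ is still ample on them. So $X\to\PP^1$ is a family of stable curves. Its smooth members are triple covers with the same bundle $G$.

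\smallskip
\emph{Step 3. The slope.} Let $B_0=\sigma+\frac\epsilon2F$, so that $B_0^2=0$ and $K=-2B_0$. Put $b=T\cdot B_0=m+\epsilon n/2>0$. In both cases
\[
A\cdot B_0=\epsilon\big(\tfrac k2-j\big)=-\nu(C)\,b.
\]
Hence $d:=H\cdot B_0=(3-2\nu(C))b>0$, and $nb=\tau(C)d$. Substituting $H=eB_0+dF$ and $T=nB_0+bF$ in \eqref{inv}, we get
\[
\lambda=\frac{g+\tau(C)}2\,d,\qquad\kappa-3\lambda=(g-3)d.
\]
The family is thus non-isotrivial, and equality holds in \eqref{goal} with $\tau=\tau(C)$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem III]
Combine Propositions \ref{bounds}(i) and \ref{family}.
\end{proof}

\begin{proof}[Proof of Theorem II]
Proposition \ref{bounds}(ii) gives the bound, and shows that equality requires (a), (b) or (c). In each of these cases $\tau(C)=\tau_{g,n}$, so Proposition \ref{family} provides a family through $C$ attaining the bound.

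It remains to see that such curves exist. Fix any non-zero form $a_0$ of degree $k$, and take $a_1,a_2,a_3$ general. The curve \eqref{cubic} is smooth off $y=0$ by Bertini's theorem, and along $y=0$ because $a_0$ and $a_1$ have no common root. It is connected, as its class is nef and big. So it is a trigonal curve of genus $g$ with Maroni invariant $n$. The choice $a_0=t^k$ gives (a) and (c). For (b), take $\Phi=tx^3+a_3y^3$ with $ta_3$ square-free.
\end{proof}

Taking $a_0$ square-free in this argument shows that $Z$ is reduced for the general curve of each stratum with $n>0$. This justifies \eqref{sweep}.

\begin{proof}[Proof of Theorem I]
We maximize $\tau_{g,n}$ over $n$. The function $n(g+2-2n)/(2g+4-3n)$ has derivative
\[
\frac{2(g+2-n)(g+2-3n)}{(2g+4-3n)^2}.
\]
So it increases on $[0,(g+2)/3]$, where it reaches the value $(g+2)/9$. If $g\equiv1$ or $0\pmod3$, the value $k=0$ or $k=1$ occurs, respectively, and the maximum of $\tau_{g,n}$ is $(g+2)/9$. If $g\equiv2\pmod3$, then $k\equiv2\pmod3$. The maximum is then at $k=2$ and $n=(g-2)/3$, where
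\[
\tau_{g,n}=\frac{(g-2)(g+10)}{9(g+6)},\qquad s_g(\tau_{g,n})=\frac{36(g^2+7g+2)}{5g^2+31g-10}.\qedhere
\]
\end{proof}

\section{Further Results and a Question}\label{further}

One might expect the upper bound in Theorem III to hold for every trigonal curve. It does not: when $Z$ has several points of high multiplicity, reducible fibers can raise the slope.

\begin{prop}
Let $n>9$ and $j>15$ satisfy $(n-9)(j-15)>126$, and let $g=4j+3n-2$. There is a fibration of genus $g$ whose general fiber $C$ is trigonal with Maroni invariant $n$, and whose slope exceeds $s_g(\tau(C))$.
\end{prop}

\begin{proof}
Let $Y$ be the blow-up of $\PP^1\times\PP^1$ at two points $(P_1,z_1)$ and $(P_2,z_2)$, with $P_1\neq P_2$ and $z_1\neq z_2$. Let $E$ be the sum of the exceptional curves, and $B_0$ the class of a constant section. In Section \ref{split} take $k=2j$ and
\[
A=j(\widetilde P_1+\widetilde P_2)\sim2jB_0-jE,\qquad T=nB_0+jF.
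\]
The class $B_0+F-E$ is base-point-free. Hence so is
\[
A+qT\sim j(B_0+F-E)+(j+qn)B_0+(q-1)jF\qquad(q\geq1).
\]
Let $a_0$ be the equation of $A$, and let $a_1,a_2,a_3$ be general. By Bertini's theorem, $X$ is smooth away from $y=a_0=0$. It is smooth there too, since $(A+T)\cdot\widetilde P_i=0$ implies that $a_1$ has no zero on $A$.

The bundles $G_1$ and $G_2$ have non-negative degree on all fiber components. So $R^1h_*\GG=0$, and $X\to\PP^1$ is relatively minimal. With $H=eB_0+3jF-(2j-2)E$, formula \eqref{inv} gives
\[
\lambda=\tfrac12(3g+n)j-2j(j-1),\qquad\kappa-3\lambda=3(g-3)j-2(j-1)(2j-3).
\]
On the general fiber, $Z$ consists of two points of multiplicity $j$, so $\tau(C)=n/3$. Inequality \eqref{goal} with $\tau=n/3$ fails exactly when $(2j-3)(3g+n)>6j(g-3)$. This is equivalent to $(n-9)(j-15)>126$.
\end{proof}

For a trigonal curve $C$ that does not satisfy \eqref{small}, Theorems II and III place the supremum of the slopes of fibrations through $C$ between $s_g(\tau(C))$ and $s_g(\tau_{g,n})$. We have not determined its exact value for these curves.

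\medskip
\noindent{\bf Question.} {\it For $k\geq2$, does this supremum depend only on $g$, $n$ and the multiplicities of $Z$?}

\end{document}
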